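\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{strat}[thm]{Strategy}
\newtheorem{quest}[thm]{Question}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sat}{\mathrm{sat}}

\title{Short Proofs for Odd Cycle Saturation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the $\cC_{2k+1}$-saturation game, Max and Mini take turns adding edges to a graph on $n$ vertices without creating an odd cycle of length at most $2k+1$. Max wants the final graph to have many edges and Mini wants it to have few. Spiro proved that for $k\ge4$ optimal play produces between $(\frac14-\frac1{4k^2})n^2+o(n^2)$ and $(\frac14-\frac1{20^6k^4})n^2+o(n^2)$ edges.

We give a short, self-contained proof of both bounds. It yields better constants and works for every $k\ge2$, which confirms a conjecture of Spiro. A variation shows that $k^{-4}$ is the correct order of the gap below $\frac14$.
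\end{abstract}

\maketitle

\section{Introduction}

Hajnal's triangle-free game starts with $n$ vertices and no edges. Two players take turns drawing an edge that completes no triangle, and whoever cannot move loses. F\"uredi, Reimer, and Seress \cite{FRS} asked instead how long play lasts when one player hurries and the other delays.

Their question makes sense for any family $\cF$ of forbidden graphs. In the \emph{$\cF$-saturation game}, Max and Mini add edges in turn, with Max first, and a move is legal if it creates no copy of a member of $\cF$. Play stops when no legal move is left. Max tries to maximize the final number of edges and Mini tries to minimize it. The outcome under optimal play is written $\sat_g(\cF;n)$.

The triangle-free case is still poorly understood. Bir\'o, Horn, and Wildstrom \cite{BHW} proved $\sat_g(\{C_3\};n)\le\frac{26}{121}n^2+o(n^2)$, while Pra\l{}at and Verstra\"ete \cite{PV} recently raised the lower bound to order $n(\log n)^2/\log\log n$. When all odd cycles are forbidden, Carraher, Kinnersley, Reiniger, and West \cite{CKRW} showed that Max can force a balanced complete bipartite graph. Families of cycles for which the game has linear length are studied in \cite{EMMMRS}.

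\subsection{Main Results}\leavevmode

Write $\cC_{2k+1}=\{C_3,C_5,\ldots,C_{2k+1}\}$. The main theorem of Spiro \cite{Spiro} is the following.

\begin{thm}[\cite{Spiro}]\label{T-Spiro}
For $k\ge4$,
\[
\left(\frac14-\frac1{4k^2}\right)n^2+o(n^2)\le \sat_g(\cC_{2k+1};n)\le\left(\frac14-\frac1{20^6k^4}\right)n^2+o(n^2).
\]
\end{thm}

We give a short proof of a stronger statement.

\begin{thm}\label{T-Main}
For $k\ge2$,
\[
\left(\frac14-\frac1{(4k-6)^2}\right)n^2-O(n)\le \sat_g(\cC_{2k+1};n)\le\left(\frac14-\frac1{(5k+5)^4}\right)n^2+O(n).
\]
\end{thm}

This contains Theorem~\ref{T-Spiro}, since $4k-6\ge2k$ and $(5k+5)^4\le 20^6k^4$ for $k\ge4$. Spiro also conjectured that for each $k\ge1$ there is an upper bound of the form $(\frac14-c_k)n^2+o(n^2)$ with $c_k>0$. The case $k=1$ is the result of \cite{BHW}, and Theorem~\ref{T-Main} supplies the missing cases $k=2,3$.

The only earlier proof of Theorem~\ref{T-Spiro} that we know is the one in \cite{Spiro}, and we keep its outline. Max maintains a single bipartite component whose vertices stay close to the first edge. Mini grows many paths from one vertex, a layer at a time, and obtains either odd cycles or unequal parts. The move that we call growing also comes from \cite{Spiro}, as does the idea of attaching large stars to a fixed subgraph, used there for the $\{C_{2k+1}\}$-game. Before that, balancing the parts was used in \cite{CKRW}, and building odd cycles in \cite{BHW}.

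Two changes remove the case analyses of \cite{Spiro}. First, Max does not try to restore the balance after each move. He lets it swing back and forth, and the radius of the component increases by at most one per swing. Second, Mini needs only one short odd cycle, in place of linearly many. She therefore does not have to control distances or keep track of which paths Max has spoiled. One count at the end shows that two paths survive.

A variation of Max's strategy shows that the upper bound has the right dependence on $k$. This is not needed for Theorem~\ref{T-Main}.

\begin{thm}\label{T-Sharp}
For $k\ge4$,
\[
\sat_g(\cC_{2k+1};n)\ge\left(\frac14-\frac{16}{k^4}\right)n^2-O(n).
\]
\end{thm}

\textbf{Notation}. We fix $k\ge2$ and take $n$ large in terms of $k$. Implied constants may depend on $k$. The final graph of the game is $G^\infty$. We write $e(G)$ for the number of edges of $G$, and $N(x)$ and $d(x)$ for the neighborhood and degree of $x$.

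\textbf{Organization}. Section~\ref{S-Core} describes the setting shared by both strategies. Sections~\ref{S-Low} and~\ref{S-Up} prove the two bounds of Theorem~\ref{T-Main}. Section~\ref{S-Sharp} proves Theorem~\ref{T-Sharp}, and Section~\ref{S-Con} poses a question.

\section{The Core}\label{S-Core}

Fix a vertex $v$. The \emph{core} is the component of the current graph containing $v$, and all other vertices are \emph{outside}. An edge between two components is always legal, so the core eventually contains every vertex. If the core is bipartite, its \emph{imbalance} is the absolute difference between the sizes of its parts. The core is \emph{rigid} if it is bipartite and has diameter at most $2k+1$.

\begin{lem}\label{L-Rigid}
If the core is rigid at some moment, then its parts at that moment are independent sets of $G^\infty$. If it also contains all $n$ vertices and has imbalance $b$, then $e(G^\infty)=(n^2-b^2)/4$.
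\end{lem}
\begin{proof}
Two vertices in the same part are joined by a path of even length at most $2k$, so an edge between them is never legal. If the parts cover all vertices, then every missing edge between the parts stays legal, and $G^\infty$ is complete bipartite.
\end{proof}

Suppose that all outside vertices are isolated and it is our opponent's turn. We call the opponent's move a \emph{chord}, a \emph{pendant edge}, or an \emph{outside edge} according as it has two, one, or no ends in the core. That move and our reply form a \emph{round}.

Our usual reply is to \emph{grow at} a core vertex $w$. This means joining $w$ to an end of the outside edge if one has just been played, and to any outside vertex otherwise. Growing is legal whenever an outside vertex exists, and it again leaves all outside vertices isolated.

\begin{lem}\label{L-Grow}
In a round in which we grow at $w$, the core gains at most two vertices. If the core is bipartite after the round, with parts $X$ and $Y\ni w$, then the round increased $|X|-|Y|$ by $0$, $1$, or $2$, and by exactly $1$ if the opponent played a chord.
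\end{lem}
\begin{proof}
The new neighbor of $w$ joins $X$. No other vertex enters the core after a chord, and exactly one other vertex enters after a pendant or outside edge.
\end{proof}

\section{The Lower Bound of Theorem~\ref{T-Main}}\label{S-Low}

Call a position \emph{$M$-good} if all outside vertices are isolated, the core is bipartite with imbalance at most $M+2$, and every core vertex is within distance $k$ of $v$. Such a core is rigid.

\begin{prop}\label{P-Low}
Let $M=n/(2k-3)$. Max can ensure that the position is $M$-good after each move that he makes while an outside vertex exists.
\end{prop}
\begin{proof}
Max opens with an edge $uv$. He divides the later rounds into phases, in which he favors the two parts of the core alternately.

\begin{strat}\label{SS-Max}
In Phase $j=1,2,\ldots$, let $X$ be the part containing $u$ if $j$ is odd and the part containing $v$ if $j$ is even. Let $Y$ be the other part, and let $w$ be whichever of $u,v$ lies in $Y$.
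\begin{itemize}
\item If Mini joins an outside vertex $z$ to a vertex of $Y\setminus\{w\}$, then Max adds $zw$.
\item Otherwise Max grows at $w$.
\end{itemize}
The phase ends with the first round after which $|X|-|Y|\ge M$.
\end{strat}

We use induction on the number of rounds. If a round starts in an $M$-good position, then Mini's move keeps the core bipartite by Lemma~\ref{L-Rigid}. Max's reply also keeps it bipartite, so is legal, and it leaves all outside vertices isolated. It remains to bound the imbalance and the distances.

Each round increases $|X|-|Y|$ by $0$, $1$, or $2$, so the imbalance is at most $M+2$ after every round. To be completed, Phase 1 must add at least $M$ vertices to the core, and each later phase must add at least $2M$. Completing Phase $k-1$ would thus take $(2k-3)M=n$ new vertices, which is impossible. Hence $j\le k-1$ throughout.

Every vertex that enters $X$ is adjacent to $w$ by the end of its round, and every vertex of $Y$ has a neighbor in $X$. It follows that after each round of Phase $j$,
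\[
\text{all of $X$ is within distance $j$ of $v$, and all of $Y$ is within distance $j+1$.}
\]
Indeed, for $j=1$ we have $w=v$. For $j\ge2$, the vertices that were in $X$ when the phase began formed the part $Y$ of Phase $j-1$, and the new vertices of $X$ are within distance $2$ of $v$. As $j+1\le k$, the position is $M$-good.
\end{proof}

\begin{proof}[Proof of the lower bound of Theorem~\ref{T-Main}]
Max plays as in Proposition~\ref{P-Low} until the core first contains every vertex. At that moment the position is either $M$-good or obtained from an $M$-good position by one pendant edge. In both cases the core is bipartite, with diameter at most $2k+1$ and imbalance at most $M+3$. By Lemma~\ref{L-Rigid},
\begin{equation}\label{E-Low}
e(G^\infty)\ge\frac{n^2-(M+3)^2}{4}.
\end{equation}
Substituting $M=n/(2k-3)$ gives the bound.
\end{proof}

\section{The Upper Bound of Theorem~\ref{T-Main}}\label{S-Up}

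Let $a=\lfloor n/(5k+5)^2\rfloor$. Call a turn of Mini \emph{early} if at least $a$ vertices are outside when she is about to move. We first show that Max cannot keep the core both rigid and nearly balanced at all early turns. We then show that either failure leaves the final graph at least $a^2-O(n)$ edges short of $n^2/4$.

\subsection{The Beginning of the Game}\leavevmode

\begin{prop}\label{P-Beg}
By growing at each of her turns, Mini can reach an early turn at which the core either is not rigid or has imbalance at least $3a$.
\end{prop}
\begin{proof}
Let $m=12a(k+1)+4$. Mini starts with $m$ paths of length $0$ at $v$ and plays $k+1$ phases of $m$ rounds each. In each phase she lengthens every path once, by growing at its current end.

Consider her turns in these rounds, together with her next turn. At each of them the core has at most $2m(k+1)+2\le\frac{24}{25}n+O(1)$ vertices by Lemma~\ref{L-Grow}, so all of them are early. Suppose that at all of them the core is rigid with imbalance less than $3a$. Then it is bipartite with imbalance at most $3a$ at the start and end of every phase.

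Within one phase Mini grows at the ends of paths of equal length, so always in the same part $Y$. If $X$ is the other part, then by Lemma~\ref{L-Grow} no round of the phase decreases $|X|-|Y|$, and every round with a chord increases it by $1$. Hence Max plays at most $6a$ chords in each phase. At the last turn under consideration there are therefore at most $6a(k+1)+1$ chords, and these have at most $m-2$ ends.

The edges of the core that were not played as chords form a spanning tree $T$ of the core, since each joined two components when it was played. Mini's paths lie in $T$ and enter $m$ different components of $T-v$. Two of these components contain no end of a chord, so every edge of the two corresponding paths is a bridge of the core. The far ends of these paths are then at distance $2k+2$, contradicting rigidity.
\end{proof}

\subsection{Endgame}\leavevmode

We count edges by the two standard proofs of Mantel's theorem (see \cite{AZ}).

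\begin{lem}\label{L-Mantel}
Let $G$ be a triangle-free graph with $n$ vertices and at least one edge, and let $s\ge0$.
\begin{itemize}
\item[(a)] If $G$ has an independent set of size at least $n/2+s$, then $e(G)\le n^2/4-s^2$.
\item[(b)] If $d(x)+d(y)\le n-s$ for every edge $xy$, then $e(G)\le n^2/4-sn/4$.
\end{itemize}
\end{lem}
\begin{proof}
For (a), let $I$ be a largest independent set. Neighborhoods are independent, so all degrees are at most $|I|$. Every edge has an end outside $I$, so $e(G)\le |I|(n-|I|)$. For (b), the Cauchy--Schwarz inequality gives
\[
\frac{4e(G)^2}{n}\le\sum_x d(x)^2=\sum_{xy\in E(G)}\bigl(d(x)+d(y)\bigr)\le e(G)(n-s).\qedhere
\]
\end{proof}

\begin{prop}\label{P-Odd}
Suppose that at one of Mini's turns the core is not rigid and $i$ vertices are isolated. Then she can ensure that
\[
e(G^\infty)\le\frac{n^2}{4}-\frac{in}{48k+36}+O(n).
\]
\end{prop}
\begin{proof}
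Mini first secures an odd cycle $C$ of length at most $4k+3$. If the core has diameter at least $2k+2$, she joins two vertices at distance exactly $2k+2$. This is legal, because the shortest new cycle has length $2k+3$, and we take that cycle as $C$. Otherwise the core has diameter at most $2k+1$ and is not bipartite. Some edge then joins two vertices at the same distance from $v$, so a suitable $C$ is already present.

Now Mini goes around $C$ repeatedly, joining one vertex of $C$ to an isolated vertex at each turn, for as long as she can. A round uses at most three isolated vertices. She therefore obtains disjoint sets $P_c\subseteq N(c)$ for $c\in V(C)$, each of size at least $i/(12k+9)-O(1)$.

If $cc'$ is an edge of $C$, then no vertex $x$ of $G^\infty$ has neighbors in both $P_c$ and $P_{c'}$. Otherwise there would be a closed walk of length $5$, and hence a $C_3$ or a $C_5$. Since $C$ is odd, $N(x)$ meets fewer than half of the sets $P_c$. Thus for every edge $xy$ of $G^\infty$, some $P_c$ is missed by both of the disjoint sets $N(x)$ and $N(y)$, and $d(x)+d(y)\le n-|P_c|$. Lemma~\ref{L-Mantel}(b) completes the proof.
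\end{proof}

\begin{proof}[Proof of the upper bound of Theorem~\ref{T-Main}]
Mini plays until she reaches the turn given by Proposition~\ref{P-Beg}. If the core is rigid there, label its parts so that $|X|-|Y|\ge3a$. She then grows at a vertex of $Y$ at every early turn, for as long as the core is rigid.

Suppose that she meets a core that is not rigid at some early turn. All her moves so far were made by growing, so the outside vertices span at most one edge, and at least $a-2$ of them are isolated. She switches to Proposition~\ref{P-Odd}. Since $n/(48k+36)\ge a$, this gives $e(G^\infty)\le n^2/4-a^2+O(n)$.

Otherwise the core is rigid at the last early turn. At that turn $|X|-|Y|\ge3a-1$ by Lemma~\ref{L-Grow}. Also $|X|+|Y|\ge n-a-2$, since at most three vertices enter the core between consecutive turns of Mini. Hence $|X|\ge n/2+a-2$. This set is independent in $G^\infty$ by Lemma~\ref{L-Rigid}, however play continues. Lemma~\ref{L-Mantel}(a) again gives $e(G^\infty)\le n^2/4-a^2+O(n)$.

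As $a^2=n^2/(5k+5)^4-O(n)$, the bound follows.
\end{proof}

\section{Proof of Theorem~\ref{T-Sharp}}\label{S-Sharp}

Max can afford smaller swings if he uses his spare moves to shorten long paths. Charging each shortcut to the vertices of a path is adapted from the count of representatives in \cite[Section~3]{Spiro}.

\begin{proof}[Proof of Theorem~\ref{T-Sharp}]
Let $M=8n/k^2$, and write $k=4h+r$ with $h\ge1$ and $0\le r\le3$. By the argument for \eqref{E-Low}, it suffices to prove Proposition~\ref{P-Low} for this $M$. Max opens with $uv$, and the phases and $X,Y,w$ are defined as in Strategy~\ref{SS-Max}.

The \emph{depth} of a core vertex is its distance from $v$, and the vertex is \emph{deep} if its depth exceeds $2h$. To \emph{lift} a deep vertex $z$ is to join it to whichever of $u,v$ lies in the opposite part. Before the lift, the first $h$ vertices of a shortest path from $z$ to $v$ have depth at least $h+2$. After it they have depth at most $h+1$. Depths never increase, so there are fewer than $n/h$ lifts in the whole game.

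Max replies as follows.
\begin{itemize}
\item If Mini plays an outside edge or adds a vertex to $Y$, he grows at $w$.
\item Otherwise he lifts a deep vertex, choosing Mini's new vertex if she has added a deep one. If no vertex is deep, he grows at $w$, and we call the round \emph{shallow}.
\end{itemize}
As before, by induction the core stays bipartite and these replies are legal. The difference $|X|-|Y|$ is unchanged in a round of the first kind, increases by $0$ or $1$ in a round with a lift, and increases by $1$ or $2$ in a shallow round. So the imbalance is at most $M+2$ after every round. Moreover, a completed phase other than the first contains either a shallow round or at least $2M$ lifts.

To bound the depths after a given round, go back to the end of the most recent shallow round, or to the opening move if there has been none. At that point no vertex was deep. Renumber the phases so that this point lies in Phase 0, and let the given round lie in Phase $j$. No vertex entering $X$ is deep at the end of its round. By induction on the phases, as in Proposition~\ref{P-Low}, all depths are now at most $2h+j$ in $X$ and at most $2h+j+1$ in $Y$.

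Phases $1,\ldots,j-1$ were completed without a shallow round, so $2M(j-1)<n/h$. Therefore
\[
j-1<\frac{k^2}{16h}\le k-2h-1,
\]
where the last step holds because $16h(k-2h-1)-k^2=16h(h-1)+r(8h-r)\ge0$. Thus $2h+j+1\le k$, and the position is $M$-good.
\end{proof}

\section{Concluding Remarks}\label{S-Con}

By Theorems~\ref{T-Main} and~\ref{T-Sharp}, the quantity
\[
\epsilon_k=\frac14-\limsup_{n\to\infty}\frac{\sat_g(\cC_{2k+1};n)}{n^2}
\]
satisfies $(5k+5)^{-4}\le\epsilon_k\le16k^{-4}$ for all $k\ge4$. We have not tried to optimize either constant.

\begin{quest}
Does $k^4\epsilon_k$ converge as $k\to\infty$, and if so, to what?
\end{quest}

Both strategies need $C_5$ to be forbidden, so they give no information about the triangle-free game.

\begin{thebibliography}{9}

\bibitem{AZ}
M.~Aigner and G.~M. Ziegler.
\newblock {\em Proofs from THE BOOK}.
\newblock Springer, sixth edition, 2018.

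\bibitem{BHW}
C.~Bir\'o, P.~Horn, and D.~J. Wildstrom.
\newblock An upper bound on the extremal version of Hajnal's triangle-free game.
\newblock {\em Discrete Applied Mathematics}, 198:20--28, 2016.

\bibitem{CKRW}
J.~M. Carraher, W.~B. Kinnersley, B.~Reiniger, and D.~B. West.
\newblock The game saturation number of a graph.
\newblock {\em Journal of Graph Theory}, 85(2):481--495, 2017.

\bibitem{EMMMRS}
S.~English, T.~Masa\v{r}\'ik, G.~McCourt, E.~Meger, M.~S. Ross, and S.~Spiro.
\newblock Linear bounds for cycle-free saturation games.
\newblock {\em Electronic Journal of Combinatorics}, 29(3):P3.5, 2022.

\bibitem{FRS}
Z.~F\"uredi, D.~Reimer, and \'A.~Seress.
\newblock Hajnal's triangle-free game and extremal graph problems.
\newblock {\em Congressus Numerantium}, 82:123--128, 1991.

\bibitem{PV}
P.~Pra\l{}at and J.~Verstra\"ete.
\newblock An improved lower bound for Hajnal's triangle-free game.
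\newblock arXiv:2612.15973, 2026.

\bibitem{Spiro}
S.~Spiro.
\newblock Saturation games for odd cycles.
\newblock {\em Electronic Journal of Combinatorics}, 26(4):P4.11, 2019. arXiv:1808.03696.

\end{thebibliography}

\end{document}
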